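\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cl}{\mathcal C_o}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\D}{\mathop{}\!\mathrm d}
\let\phi\varphi
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inp}[2]{\langle}{\rangle}{#1,#2}

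\begin{document}

\title[Near-critical GFF level sets on Galton--Watson trees]
{Exact near-critical asymptotics for level sets of the Gaussian free field on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider level-set percolation of the Gaussian free field on a supercritical Galton--Watson tree whose offspring law has an exponential moment. For almost every infinite tree we prove that the critical level set does not percolate, obtain a local limit theorem for the cluster size, to all orders and uniformly in a neighbourhood of the critical height, and show that the percolation probability is analytic up to and including that height. Regular trees are a special case, for which this sharpens the theorems of Černý and Locher.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the phase transition for the level sets of the discrete Gaussian free field on trees. We determine the law of the size of a large cluster at all heights close to the critical one, and we do so on almost every realisation of a supercritical Galton--Watson tree.

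On $\mathbb Z^d$, the model goes back to the 1980s \cite{BLM87}. It has a non-trivial critical height $h^*$ \cite{RS13}, its phase transition is sharp \cite{DGRS23}, and its percolation probability is analytic away from $h^*$ \cite{PS22}. Precise information at $h^*$ is available mainly for the metric graph version, see e.g.\ \cite{DPR23}, and for regular trees.

On regular trees, Sznitman \cite{Szn16} characterised $h^*$ through a self-adjoint Hilbert--Schmidt operator, and Abächerli and Černý \cite{AC20} described the two off-critical phases. The work closest to ours is that of Černý and Locher \cite{CL23}. They proved that the critical cluster is finite, that its size exceeds $n$ with probability asymptotic to a multiple of $n^{-1/2}$, and that the percolation probability vanishes linearly at $h^*$. In \cite{CL25} they added the one-arm asymptotics, a Yaglom theorem and convergence to the continuum random tree, again on regular trees and at $h=h^*$.

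On Galton--Watson trees, Abächerli and Sznitman \cite{AS18} showed that $h^*$ is deterministic and finite, and Drewitz, Gallo and Prévost \cite{DGP24} that it is always positive. To our knowledge, no critical exponent has been determined in this setting. Quenched critical results do exist for Bernoulli percolation on these trees. Michelen, Pemantle and Rosenberg \cite{MPR18} proved smoothness of the percolation probability and Taylor expansions at criticality, and the critical cluster is studied in \cite{Mic18,AV23,AL25}.

We improve the three theorems of \cite{CL23} in two directions. First, we extend them to all supercritical Galton--Watson trees with an exponential moment, allowing leaves and unbounded degrees. Second, we replace the critical tail estimate by a complete expansion of the point probabilities on a whole interval of heights, and the linear asymptotics of the percolation probability by a convergent series. These refinements appear to be new on regular trees too.

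The main obstacle is that the transition of the field along an edge depends on the entire subtree below that edge. The relevant operator therefore acts on functions of a height and a tree, and in general it is neither self-adjoint nor compact. Our key step is a bound on its essential spectral radius (Proposition~\ref{pro:ess}). We then combine the bifurcation point of view of \cite{CL23} with the classical square-root singularity method, for which see \cite{Ott49}, \cite[Chapters VI, VII]{FS09}, and \cite{DGM12} for infinite systems.

\section{Model and results}

Let $(p_k)_{k\ge0}$ be an offspring distribution with
\begin{equation}\label{eq:ass}
m\coloneqq\sum_k kp_k>1,\qquad \sum_k p_ke^{\varepsilon k}<\infty\quad\text{for some }\varepsilon>0.
\end{equation}
We write $\bP$ for the law of the associated Galton--Watson tree $\tau$, $o$ for its root, and $\Omega$ for the set of infinite trees. The phrase `for a.e.\ $\tau$' refers to $\bP[\,\cdot\mid\Omega]$. Almost every $\tau$ is transient. It thus carries a Gaussian free field $\phi$, the centred Gaussian field whose covariance at $(v,v')$ is the expected number of visits to $v'$ of the simple random walk from $v$, divided by the degree of $v'$. Its law is denoted by $P^\tau_\bullet$, and its law given $\phi_o=a\in\R$ by $P^\tau_a$.

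Let $\cl^h$ be the component of $o$ in $\{v:\phi_v\ge h\}$, and set
\[
\eta^\tau(h,a)\coloneqq P_a^\tau[\abs{\cl^h}=\infty],\qquad a\in\R\cup\{\bullet\}.
\]
We call $(h,a)$ \emph{admissible} if $a\ge h$ or $a=\bullet$. For other pairs the cluster is empty. By \cite[Lemma 5.1 and (0.14)]{AS18}, there is a deterministic $h^*\in[0,\infty)$ such that
\begin{equation}\label{eq:hstar}
h^*=\inf\{h:\eta^\tau(h,\bullet)=0\}\qquad\text{for a.e.\ }\tau.
\end{equation}

We begin with the absence of critical percolation.

\begin{theorem}\label{thm:crit}
For a.e.\ $\tau$, $\eta^\tau(h^*,a)=0$ for all $a\in\R\cup\{\bullet\}$.
\end{theorem}

The next theorem is the main result. A function of $(h,a)$ is called \emph{analytic over} an interval $J$ if it is real-analytic on $J\times\R$ and on $J\times\{\bullet\}$.

\begin{theorem}\label{thm:local}
There are a deterministic open interval $J\ni h^*$ and a deterministic real-analytic function $\mu:J\to\R$, with $\mu(h^*)=0$ and $\mu'<0$, such that the following holds for a.e.\ $\tau$. There are functions $A^\tau_k(h,a)$, $k\ge0$, analytic over $J$, such that for every $K\ge1$ and $\bar a<\infty$,
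\begin{equation}\label{eq:local}
P^\tau_a[\abs{\cl^h}=n]=n^{-3/2}e^{-n\mu(h)^2}\Big(\sum_{k=0}^{K-1}A_k^\tau(h,a)\,n^{-k}+O(n^{-K})\Big),
\end{equation}
uniformly in $n\ge1$, $h\in J$ and $a\in[h,\bar a]\cup\{\bullet\}$. Moreover, $A_0^\tau(h,a)>0$ whenever $(h,a)$ is admissible or $h=h^*$.
\end{theorem}

Here and below, error terms may depend on $\tau$, $K$ and $\bar a$. We abbreviate
\[
\kappa\coloneqq-\mu'(h^*)>0,\qquad A^\tau(a)\coloneqq A_0^\tau(h^*,a)>0.
\]
Formulas for these quantities are given in \eqref{eq:kappa} and \eqref{eq:A}.

The third result shows that the coefficients in \eqref{eq:local} also determine the percolation probability exactly.

\begin{theorem}\label{thm:eta}
For a.e.\ $\tau$ there is a function, analytic over $(-\infty,h^*)\cup J$, which equals $\eta^\tau(h,a)$ at all admissible pairs with $h\le h^*$. For such pairs with $h\in J$,
\begin{equation}\label{eq:series}
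\eta^\tau(h,a)=2\pi\sum_{k\ge0}\frac{(-1)^kA_k^\tau(h,a)}{\Gamma(k+3/2)}\,\mu(h)^{2k+1},
\end{equation}
and the series converges. In particular, uniformly in $a\in[h,\bar a]\cup\{\bullet\}$,
\begin{equation}\label{eq:linear}
\eta^\tau(h,a)=4\sqrt\pi\,\kappa A^\tau(a)(h^*-h)\big(1+O(h^*-h)\big).
\end{equation}
\end{theorem}

Together, the theorems give the scaling function which joins the subcritical, critical and supercritical regimes. Let
\[
\Psi(y)\coloneqq e^{-y^2}+2y\int_{-\infty}^ye^{-t^2}\D t.
\]

\begin{corollary}\label{cor:scaling}
For a.e.\ $\tau$, with the same uniformity as in \eqref{eq:local},
\begin{equation}\label{eq:scaling}
P_a^\tau[\abs{\cl^h}>n]=\frac{2A^\tau(a)}{\sqrt n}\,\Psi\big(\mu(h)\sqrt n\big)\big(1+O(\abs{h-h^*}+n^{-1})\big).
\end{equation}
Further, if $k\ge1$, and $a>h^*$ or $a=\bullet$, then as $h\to h^*$ from either side,
\begin{equation}\label{eq:moments}
E_a^\tau\big[\abs{\cl^h}^k;\abs{\cl^h}<\infty\big]\sim A^\tau(a)\,\Gamma(k-\tfrac12)\,(\kappa\abs{h-h^*})^{1-2k}.
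\end{equation}
\end{corollary}

\begin{remark}
In the usual notation, the quenched critical exponents are thus $\beta=1$, $\gamma=\gamma'=1$, $\delta=2$ and $\Delta=2$. We make no claim about \eqref{eq:local} far from $h^*$, or about offspring laws without an exponential moment.
\end{remark}

\begin{remark}\label{rem:regular}
If $p_d=1$, then $\tau$ is the forward tree $\T^+$ of \cite{CL23}. All the statements above also hold for the $(d+1)$-regular tree $\T$, see the paragraph after Lemma~\ref{lem:eval}. (The variances used in \cite{CL23} are those of $\sqrt{d+1}\,\phi$, which only rescales the heights.) The tail asymptotics of \cite[Theorem 2.3]{CL23} is the case $h=h^*$ of \eqref{eq:scaling}, with $o(1)$ in place of $O(n^{-1})$. Similarly, \cite[Theorem 2.6]{CL23} corresponds to the first term of \eqref{eq:series}, see also Remark~\ref{rem:L2}.
\end{remark}

The paper is organised as follows. Section~\ref{sec:not} writes the generating function of $\abs{\cl^h}$ as a fixed point of a holomorphic map on a Hilbert space. Section~\ref{sec:spec} studies the spectrum of the derivative of this map. Theorem~\ref{thm:crit} is proved in Section~\ref{sec:crit}, Theorem~\ref{thm:local} in Section~\ref{sec:local}, and Theorem~\ref{thm:eta} and Corollary~\ref{cor:scaling} in Section~\ref{sec:eta}.

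\section{Notation and preliminary results}\label{sec:not}

Vertices are labelled by finite words in the usual way. We write $\abs v$ for the generation of $v$, $N_v$ for its number of children, and $\tau_v$ for the subtree rooted at $v$. The children of $o$ are $1,\dots,N$, where $N=N_o$. Let $c=c(\tau)$ be the effective conductance from the root to infinity, which is $0$ for finite trees, and let $\beta=c/(1+c)$. The series and parallel laws give
\begin{equation}\label{eq:cond}
c(\tau)=\sum_{i=1}^N\beta(\tau_i)\le N,\qquad \frac1{\beta(\tau)}\le1+\frac1{\beta(\tau_i)}.
\end{equation}

We need three standard facts on Galton--Watson trees. First,
\begin{equation}\label{eq:res}
\bE[1/\beta;\Omega]<\infty.
\end{equation}
To see this, keep only the vertices with infinitely many descendants, and then at most the first two children of each. On $\Omega$ this leaves a binary tree with edges replaced by paths of geometric length. The equally splitting unit flow on it has expected energy at most $C\sum_k2^k4^{-k}$, and Thomson's principle gives \eqref{eq:res}. Second, the generation sizes tend to infinity on $\Omega$. Hence
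\begin{equation}\label{eq:ubiq}
\text{if $\bP[\mathcal A]>0$, then a.e.\ $\tau$ has a vertex $v\ne o$ with $\tau_v\in\mathcal A$.}
\end{equation}
Third, $q=\bP[\Omega^c]$ satisfies $\sum_kkp_kq^{k-1}<1$. If $q>0$, the tree conditioned on $\Omega^c$ is a subcritical Galton--Watson tree with offspring law $(p_kq^{k-1})$, so its size has an exponential moment. By this and \eqref{eq:ass} we can fix $R>1$ with
\begin{equation}\label{eq:R}
\sum_k\sqrt{(1+k)p_k}\,R^k<\infty,\qquad \bE[R^{2\abs\tau};\Omega^c]<\infty.
\end{equation}

By \cite[(1.8), (1.9), (1.13)]{AS18}, $\phi_o$ has variance $1/c(\tau)$, and the field can be generated by
\begin{equation}\label{eq:markov}
\phi_v=\alpha_v\phi_{\bar v}+\sqrt{\alpha_v}\,Y_v,\qquad\alpha_v=\frac1{1+c(\tau_v)},
\end{equation}
where $\bar v$ is the parent of $v$ and the $Y_v$ are independent standard normal variables. Starting from $\phi_o=a$, this defines $P^\tau_a$ for every tree, including finite ones. Let $\rho$ be the standard normal density. Expanding the square shows that the transition density in \eqref{eq:markov}, for $c(\tau_v)=c$, is
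\begin{equation}\label{eq:kernel}
\rho_c(a,b)=e^{\beta a^2/2}\,\rho(a-b)\,\sqrt{1+c}\;e^{-cb^2/2}.
\end{equation}
The middle factor does not depend on the tree. To exploit this we set
\begin{gather*}
e_h(\tau,x)\coloneqq e^{-\beta(\tau)(x+h)^2/2},\qquad
w_h(\tau,x)\coloneqq\sqrt{1+c(\tau)}\,e^{-c(\tau)(x+h)^2/2},\\
Gf(\tau,x)\coloneqq\int_0^\infty\rho(x-y)f(\tau,y)\D y.
\end{gather*}
Unless stated otherwise, $x$ ranges over $\R_+$. We write $f(\tau)=f(\tau,\cdot)$, and $\norm\cdot_p$ is the norm of $L^p(\R_+,\D x)$.

We use two complex Banach spaces. The first is the Hilbert space
\[
H\coloneqq L^2(\Omega\times\R_+,\bP\otimes\D x),
\]
whose elements are extended by $0$ to finite trees. Scalar products are linear in the second argument. The second space, $\mathcal B$, consists of the measurable functions of a finite or infinite tree and of $x$ for which
\[
\norm f_{\mathcal B}^2\coloneqq\bE[\abs f_\tau^2]<\infty,\qquad\text{where }\abs f_\tau\coloneqq\norm{f(\tau)}_\infty+\varepsilon_0\norm{1_\Omega(\tau)f(\tau)}_2.
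\]
For real $h$ and $\tau\in\Omega$ we have $\norm{e_h(\tau)}_2^2\le\sqrt{\pi/\beta(\tau)}$. By \eqref{eq:res} we can therefore fix $\varepsilon_0>0$ so that $\sup_{h\in\R}\norm{e_h}_{\mathcal B}<R$. The operator $G$ is bounded from $H$ to $\mathcal B$ and from $\mathcal B$ to $\mathcal B$. Let
\[
\Pi(f)(\tau,x)\coloneqq1_\Omega(\tau)\sqrt{1+c(\tau)}\prod_{i=1}^Nf(\tau_i,x).
\]
By \eqref{eq:cond}, $\Pi(e_h)=1_\Omega w_h$.

For $\abs z\le1$ and $h\in\R$, define
\begin{gather*}
u_{z,h}(\tau,x)\coloneqq E^\tau_{x+h}\big[z^{\abs{\cl^h}};\abs{\cl^h}<\infty\big],\\
V_{z,h}\coloneqq1_\Omega w_h(1-u_{z,h}),\qquad W_z\coloneqq1_{\Omega^c}(1-u_{z,h}).
\end{gather*}
On finite trees $w_h=1$ and \eqref{eq:markov} is translation invariant. Thus $W_z(\tau,x)$ does not depend on $h$, and it is a polynomial in $z$ vanishing at $z=1$. Conditioning on the first generation and using \eqref{eq:kernel}, we get
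\begin{equation}\label{eq:rec}
u_{z,h}(\tau)=z\prod_{i=1}^N\Big(1-\frac{G(V_{z,h}+W_z)(\tau_i)}{e_h(\tau_i)}\Big),
\end{equation}
where each factor has modulus at most $1$. For $z=1$ this is the recursion \cite[(1.23)]{AS18}. Multiplying by $w_h$ shows that $V=V_{z,h}$ solves
\begin{equation}\label{eq:fix}
V=F(z,h,V)\coloneqq\Pi(e_h)-z\,\Pi\big(e_h-G(V+W_z)\big).
\end{equation}
Note also that $F(1,h,0)=0$.

\begin{lemma}\label{lem:holo}
The map $\Pi$ is holomorphic from $\{\norm f_{\mathcal B}<R\}$ to $H$. The map $F$ is holomorphic, with values in $H$, on an open subset of $\C\times\C\times H$ which contains $(1,h,0)$ and $(z,h,V_{z,h})$ for all $h\in\R$, $\abs z\le1$. As an element of $H$, $V_{z,h}$ is continuous in $z$ for $\abs z\le1$. For $\abs z<1$ it is holomorphic in $z$ and jointly continuous in $(z,h)$.
\end{lemma}

\begin{proof}
If $\tau\in\Omega$, then some $\tau_i$ is infinite, so $\norm{\prod_if_i(\tau_i)}_2\le\varepsilon_0^{-1}\prod_i\abs{f_i}_{\tau_i}$. Given $N=k$, the $\tau_i$ are independent with law $\bP$, and $c\le k$. Hence $1_{N=k}\Pi(f)$ is the diagonal of a $k$-linear map $\mathcal B^k\to H$ of norm at most $\varepsilon_0^{-1}\sqrt{(1+k)p_k}$. The first claim follows from \eqref{eq:R}.

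For complex $\abs h\le r$ we have $\abs{e_h}\le\exp(r^2/2-\beta(x-r)_+^2/2)$, and for $\abs z\le R$ we have $\abs{W_z}\le1_{\Omega^c}(1+R^{\abs\tau})$. Both bounds belong to $\mathcal B$. By Cauchy's estimates, $h\mapsto e_h$ and $z\mapsto W_z$ are thus holomorphic into $\mathcal B$, on $\C$ and on $\{\abs z<R\}$ respectively. At the listed points $\abs{e_h-G(V+W_z)}\le e_h$, which gives the second claim.

Finally, $P^\tau_{x+h}[\abs{\cl^h}=n]$ is a finite sum of non-degenerate Gaussian orthant probabilities, and so it is continuous in $h$. Since $\abs{u_{z,h}}\le1$ and $h\mapsto1_\Omega w_h\in H$ is continuous, the remaining claims follow by dominated convergence.
\end{proof}

For $\norm\ell_{\mathcal B}<R$ let $L[\ell]\coloneqq D\Pi(\ell)\circ G$. This is the bounded operator on $H$ given by
\begin{equation}\label{eq:L}
L[\ell]f(\tau)=\sqrt{1+c(\tau)}\sum_{i=1}^NGf(\tau_i)\prod_{j\ne i}\ell(\tau_j).
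\end{equation}
Then
\begin{equation}\label{eq:DF}
D_VF(z,h,V)=zL[e_h-G(V+W_z)],\qquad L_h\coloneqq D_VF(1,h,0)=L[e_h].
\end{equation}

We write $r(L)$ for the spectral radius of an operator $L$ on $H$, and $r_\ess(L)$ for its spectral radius modulo compact operators. Spectral values of modulus greater than $r_\ess(L)$ are isolated eigenvalues of finite algebraic multiplicity, and are poles of the resolvent. We also use that $r$ is upper semicontinuous in the operator norm, and that any neighbourhood of an isolated spectral value of $L$ meets the spectrum of all operators sufficiently close to $L$, see \cite[Chapter IV, \S3]{Kat76}.

\section{Spectrum of the linearised equation}\label{sec:spec}

Throughout this section we fix $h\in\R$ and a measurable $\ell$ with $0<\ell\le e_h$, and write $L=L[\ell]$. The constants $C,\gamma\in(0,\infty)$ depend only on $h$ and $(p_k)$, and may change from line to line. Our aim is the following substitute for compactness.

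\begin{proposition}\label{pro:ess}
If $r=r(L)\ge1$, then $r_\ess(L)<r$. In this case $r$ is an isolated, algebraically simple eigenvalue, and there are $\chi,\psi\in H$, positive almost everywhere, with $L\chi=r\chi$ and $L^*\psi=r\psi$.
\end{proposition}

We will write $(L^n)^*L^n$ as a sum over pairs of vertices in generation $n$. Distinct vertices have independent subtrees and contribute a compact operator. The diagonal terms are small because a given path is unlikely to stay above $h$.

Let $n\ge3$ and $v\in\tau$ with $\abs v=n$. Denote the path to $v$ by $o=v_0,\dots,v_n=v$, and put $c_k=c(\tau_{v_k})$, $\beta_k=\beta(\tau_{v_k})$. With $y$ ranging over the children of $v_k$ other than $v_{k+1}$, let $\sigma_k=\sum_y\beta(\tau_y)$, and let $M_k$ be the operator of multiplication by $\prod_y\ell(\tau_y)$. Then
\begin{equation}\label{eq:M}
c_k=\sigma_k+\beta_{k+1},\qquad 0<M_k(x)\le e^{-\sigma_k(x+h)^2/2}\le1.
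\end{equation}
Iterating \eqref{eq:L} gives
\begin{equation}\label{eq:Ln}
L^nf(\tau)=\sum_v\Gamma_vf(\tau_v),\qquad\Gamma_v\coloneqq\Delta_v^{1/2}M_0GM_1G\cdots M_{n-1}G,
\end{equation}
where sums over $v$ run over generation $n$ of $\tau$, and
\[
\Delta_v\coloneqq\prod_{k<n}(1+c_k)\le\bar\Delta_v\coloneqq\prod_{k<n}(1+N_{v_k}).
\]
The operator $\Gamma_v$ acts on $L^2(\R_+)$ and depends on $\tau_v$ only through $\Delta_v$. We mark by a hat the quantities obtained after replacing $\tau_v$ by a single vertex. Thus $\hat c_n=0$, $\hat c_k=\sigma_k+\hat\beta_{k+1}$, and, given $v\in\tau$, $\hat\Gamma_v$ is independent of $\tau_v$.

\begin{lemma}\label{lem:cut}
We have $1\le\Delta_v/\hat\Delta_v\le n+1$.
\end{lemma}

\begin{proof}
Let $d_k=\beta_k-\hat\beta_k\ge0$. For $k<n$ we have $c_k-\hat c_k=d_{k+1}$, and therefore
\[
d_k=\frac{d_{k+1}}{(1+c_k)(1+\hat c_k)}\le\frac{d_{k+1}}{1+d_{k+1}}.
\]
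As $d_n\le1$, induction gives $d_{n-j}\le1/(j+1)$. Hence $1\le\Delta_v/\hat\Delta_v\le\prod_{k=1}^n(1+d_k)\le n+1$.
\end{proof}

For a child $i$ of the root let $\sigma^{(i)}=\sum_{j\ne i}\beta(\tau_j)$. By dominated convergence, as $\epsilon\downarrow0$,
\[
m_\epsilon\coloneqq\bE\Big[\sum_{i=1}^N\epsilon^{1\{\epsilon\le\sigma^{(i)}\le1/\epsilon\}}\Big]\longrightarrow\bE\Big[\sum_{i=1}^N1\{\sigma^{(i)}=0\}\Big]=\sum_kkp_kq^{k-1}<1.
\]
We fix $\epsilon\in(0,1)$ with $m_\epsilon<1$, and then $\delta>0$ with $\epsilon^{-\delta}m_\epsilon<1$. An index $k\in\{2,\dots,n-1\}$ is called \emph{good} if $\epsilon\le\sigma_k\le1/\epsilon$, and $j(v)$ denotes the number of good indices. The next lemma is a kernel version, valid at every height, of the decay of connection probabilities along paths with many good vertices in \cite[Sections 3 and 5]{AS18}.

\begin{lemma}\label{lem:path}
There is $\theta<1$, depending only on $h$ and $\epsilon$, such that the kernel of $\hat\Gamma_v$ satisfies
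\[
\hat\Gamma_v(x,y)\le\sqrt{1+N}\,\min\{1,C\sqrt n\,\theta^{j(v)}\},\qquad x,y\ge0.
\]
\end{lemma}

\begin{proof}
Put $a_0=x+h$ and $a_n=y+h$. By \eqref{eq:kernel}, \eqref{eq:M} and $\hat c_n=0$,
\[
\hat\Gamma_v(x,y)\le\sqrt{1+\hat c_0}\;e^{-\hat c_0a_0^2/2}\int_{[h,\infty)^{n-1}}\prod_{k=1}^n\rho_{\hat c_k}(a_{k-1},a_k)\D a_1\cdots\D a_{n-1}.
\]
The factor with $k=n$ is at most $1$ and $\hat c_0\le N$, so the kernel is at most $\sqrt{1+N}$.

For the other bound we may assume $j(v)\ge1$. Then $1/\hat\beta_1\le n+1/\epsilon$ by \eqref{eq:cond}. Since $\hat c_0\ge\hat\beta_1$, the function $e^{-\hat c_0a_0^2/2}\rho_{\hat c_1}(a_0,\cdot)$ is at most $\hat\beta_1^{-1/2}$ times the $\mathcal N(0,1/\hat c_1)$ density. Consequently
\begin{equation}\label{eq:persist}
\hat\Gamma_v(x,y)\le C\sqrt{n(1+N)}\;P[X_2\ge h,\dots,X_{n-1}\ge h],
\end{equation}
where $X_1\sim\mathcal N(0,1/\hat c_1)$ and $X_k=\hat\alpha_kX_{k-1}+\hat\alpha_k^{1/2}Y_k$, with $\hat\alpha_k=1/(1+\hat c_k)$. Using $\hat c_{k-1}\ge\hat\beta_k$ and $\hat\alpha_k^2/\hat\beta_k+\hat\alpha_k=1/\hat c_k$, we get by induction
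\begin{equation}\label{eq:var}
\hat\alpha_k\le\Var X_k\le1/\hat c_k.
\end{equation}

Let $\varrho_k$ be the correlation of $X_{k-1}$ and $X_k$, and let $T_kf=E[1_{X_k\ge h}f(X_k)\mid X_{k-1}=\cdot\,]$, acting between the $L^2$ spaces of the laws of $X_k$ and $X_{k-1}$. The Hermite expansion gives $\Var E[g(X_k)\mid X_{k-1}]\le\varrho_k^2\Var g(X_k)$. Applying this to $g=1_{[h,\infty)}f$, and the Cauchy--Schwarz inequality to $E[g(X_k)]$, we obtain
\[
\norm{T_k}^2\le\varrho_k^2+(1-\varrho_k^2)P[X_k\ge h]=1-(1-\varrho_k^2)P[X_k<h].
\]
If $k$ is good, then $\epsilon\le\hat c_k\le1+1/\epsilon$. In this case \eqref{eq:var} yields $1-\varrho_k^2=\hat\alpha_k/\Var X_k\ge\epsilon/(1+\epsilon)$ and $\Var X_k\ge1/(2+1/\epsilon)$. As $X_k$ is centred, $\norm{T_k}\le\theta(h,\epsilon)<1$. The probability in \eqref{eq:persist} is at most $\norm{T_2\cdots T_{n-1}1}\le\theta^{j(v)}$.
\end{proof}

We can now bound the diagonal terms.

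\begin{lemma}\label{lem:diag}
For $f\in L^2(\R_+)$,
\[
\bE\Big[\sum_v\norm{\hat\Gamma_vf}_2^2\Big]\le Ce^{-\gamma n}(1+\norm{L^n})\norm f_2^2.
\]
\end{lemma}

\begin{proof}
We may assume $f\ge0$. Write $\hat\Gamma_v=\Gamma_v'+\Gamma_v''$ by restricting the kernel to $\abs{x-y}\le n^2$ and to its complement. As $\hat\Gamma_v(x,y)\le\bar\Delta_v^{1/2}\rho^{*n}(x-y)$, Young's inequality gives
\[
\bE\Big[\sum_v\norm{\Gamma_v''}^2\Big]\le4e^{-n^3}\,\bE[N(1+N)]^n\le Ce^{-\gamma n}.
\]

Let $U$ be the operator with kernel $1\{\abs{x-y}\le n^2\}$, so that $\norm U\le2n^2$. Call $v$ \emph{bad} if $j(v)<\delta n$ or $N>n^2$. Since $\sigma^{(i)}$ does not depend on $\tau_i$, the branching property gives
\[
\bE\Big[\sum_v(1+N)\epsilon^{j(v)}\Big]=\bE[N(1+N)]\,m\,m_\epsilon^{n-2}.
\]
By Lemma~\ref{lem:path}, $\norm{\Gamma'_v}^2\le4n^4(1+N)$. Using \eqref{eq:ass} and the choice of $\delta$, we deduce
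\[
\bE\Big[\sum_{v\text{ bad}}\norm{\Gamma_v'}^2\Big]\le Cn^4\Big((\epsilon^{-\delta}m_\epsilon)^n+m^{n}\,\bE[N(1+N);N>n^2]\Big)\le Ce^{-\gamma n}.
\]

If $v$ is not bad, Lemma~\ref{lem:path} gives $\Gamma'_vf\le Cn^{3/2}\theta^{\delta n}Uf$ pointwise, whence
\[
\norm{\Gamma_v'f}_2^2\le Cn^{3/2}\theta^{\delta n}\inp{Uf}{\hat\Gamma_vf}.
\]
To sum this, we test \eqref{eq:Ln} on functions which do not depend on the tree. As $\Gamma_v\ge\hat\Gamma_v$ and $\hat\Gamma_v$ is independent of $\tau_v$,
\[
\bP[\Omega]\,\bE\Big[\sum_v\inp{Uf}{\hat\Gamma_vf}\Big]\le\inp{1_\Omega Uf}{L^n(1_\Omega f)}_H\le2n^2\,\bP[\Omega]\,\norm{L^n}\norm f_2^2.
\]
Adding the three contributions proves the lemma.
\end{proof}

\begin{lemma}\label{lem:off}
For every $n\ge3$ there is a Hilbert--Schmidt operator $\mathsf K_n$ on $H$ with
\[
\inp f{\mathsf K_nf}_H=\bE\Big[\sum_{v\ne v'}\inp{\Gamma_{v'}f(\tau_{v'})}{\Gamma_vf(\tau_v)}\Big],\qquad f\in H.
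\]
\end{lemma}

\begin{proof}
Given the first $n$ generations, the subtrees $\tau_v$ are independent with law $\bP$. The right-hand side therefore equals $\iint_{\Omega^2}\inp{f(t')}{\mathsf k(t',t)f(t)}\,\bP(\D t)\bP(\D t')$, where
\[
\mathsf k(t',t)=\bE\Big[\sum_{v\ne v'}\Gamma_{v'}^*\Gamma_v\big|_{\tau_v=t,\;\tau_{v'}=t'}\Big]
\]
and the bar indicates that the two subtrees are replaced by $t$ and $t'$. Let $v_k$ be the last common ancestor of $v$ and $v'$. The multiplier $M_k$ in $\Gamma_v$ is at most $e_h(\tau_{v'_{k+1}})$. Hence, by \eqref{eq:cond},
\[
\norm{M_kG}_{\mathrm{HS}}^2\le\norm{e_h(\tau_{v'_{k+1}})}_2^2\int_\R\rho^2\le\beta(\tau_{v'_{k+1}})^{-1/2}\le\big(n+1/\beta(t')\big)^{1/2}.
\]
All other factors $M_j$ and $G$ are contractions, so
\[
\norm{\mathsf k(t',t)}_{\mathrm{HS}}\le\bE\Big[\Big(\sum_v\bar\Delta_v^{1/2}\Big)^2\Big]\big(n+1/\beta(t')\big)^{1/4}.
\]
The expectation is finite because the generation sizes have all moments. By \eqref{eq:res}, $\norm{\mathsf k}_{\mathrm{HS}}$ is square integrable on $\Omega^2$, as required.
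\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:ess}]
By \eqref{eq:Ln} and Lemma~\ref{lem:off}, $(L^n)^*L^n-\mathsf K_n$ has the non-negative quadratic form $\bE[\sum_v\norm{\Gamma_vf(\tau_v)}_2^2]$. By Lemma~\ref{lem:cut} and independence, this is at most
\[
(n+1)\int_\Omega\bE\Big[\sum_v\norm{\hat\Gamma_vf(t)}_2^2\Big]\bP(\D t).
\]
Lemma~\ref{lem:diag} and the $C^*$-identity in the Calkin algebra now give
\[
r_\ess(L)^{2n}\le\norm{(L^n)^*L^n-\mathsf K_n}\le C(n+1)e^{-\gamma n}(1+\norm{L^n}).
\]
For $r\ge1$, taking $n$-th roots yields $r_\ess(L)^2\le e^{-\gamma}r<r^2$.

The rest is the usual Perron--Frobenius argument. As $L$ preserves positivity, $r$ lies in its spectrum, and so it is a pole of the resolvent. The leading Laurent coefficient is a non-zero positivity preserving operator. Its range and that of its adjoint contain non-zero $\chi,\psi\ge0$ with $L\chi=r\chi$ and $L^*\psi=r\psi$.

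If $f\ge0$ is non-zero, then $\sup_nL^nf>0$ almost everywhere, by \eqref{eq:ubiq} and because $\Gamma_v$ has a positive kernel. Taking $f=\chi$ gives $\chi>0$. Also $\inp\psi f=r^{-n}\inp\psi{L^nf}>0$ for some $n$, for every such $f$, so $\psi>0$.

Finally, let $f$ be real with $Lf=rf$. Then $L\abs f\ge r\abs f$, and pairing with $\psi$ forces equality. So $f_+$ and $f_-$ solve the eigenvalue equation, and each is either zero or positive almost everywhere. Thus $f$ has a constant sign, and $\inp\psi f=0$ implies $f=0$. The eigenspace is therefore one-dimensional, and $\inp\psi\chi>0$ excludes a Jordan block.
\end{proof}

\section{Absence of percolation at the critical height}\label{sec:crit}

Here we prove Theorem~\ref{thm:crit}. On the way we show that \eqref{eq:fix} is non-degenerate at $V_{z,h}$, except possibly when $z=1$ and $V_{1,h}=0$. Both proofs use that, for numbers $0<s_i\le t_i$,
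\begin{equation}\label{eq:prod}
\sum_i(t_i-s_i)\prod_{j\ne i}s_j\le\prod_it_i-\prod_is_i\le\sum_i(t_i-s_i)\prod_{j\ne i}t_j,
\end{equation}
and that both inequalities are strict if $s_i<t_i$ for two indices $i$. This follows by telescoping.

\begin{lemma}\label{lem:stable}
Let $h\in\R$ and $\abs z\le1$. If $z\ne1$ or $V_{1,h}\ne0$, then
\[
r\big(D_VF(z,h,V_{z,h})\big)<1.
\]
\end{lemma}

\begin{proof}
Put $\bar V=w_h(1-\abs{u_{z,h}})$, on all trees, and $\ell=e_h-G\bar V$. By \eqref{eq:kernel}, $e_h$ is the convolution of $\rho$ and $w_h$ on $\R$. Hence $e_h-Gw_h>0$ and
\[
\abs{e_h-G(V_{z,h}+W_z)}=\abs{e_h-Gw_h+G(w_hu_{z,h})}\le\ell,\qquad0<\ell\le e_h.
\]
By \eqref{eq:DF}, $\abs{D_VF(z,h,V_{z,h})f}\le L[\ell]\abs f$. It thus suffices to show $r(L[\ell])<1$.

The function $f=1_\Omega\bar V\in H$ is non-negative and non-zero. For $z=1$ this is assumed. For $z\ne1$ it holds because the cluster has size $1$ and size $2$ with positive probability, so that $\abs{u_{z,h}}<1$ on $\Omega$. By \eqref{eq:rec} and \eqref{eq:prod},
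\[
f\ge\Pi(e_h)-\Pi(\ell)\ge L[\ell]f.
\]
The last inequality is strict when $f(\tau_i)\ne0$ for two children $i$. This event has positive probability since $m>1$. If $r(L[\ell])\ge1$, pairing with the function $\psi$ of Proposition~\ref{pro:ess} gives $\inp\psi f>r(L[\ell])\inp\psi f$, which is impossible.
\end{proof}

The next proposition extends the spectral characterisation of $h^*$ from \cite{Szn16}. As far as we remember, an operator description of $h^*$ on Galton--Watson trees is also considered in Gallo's thesis \cite{Gal}. We have not been able to consult it, and claim no priority for the characterisation itself.

\begin{proposition}\label{pro:char}
For every $h\in\R$, $V_{1,h}\ne0$ if and only if $r(L_h)>1$. Moreover, $r(L_{h^*})=1$.
\end{proposition}

\begin{proof}
Assume $V=V_{1,h}\ne0$. As $W_1=0$, \eqref{eq:fix} and \eqref{eq:prod} give $0\le V\le L_hV$, and the second inequality is strict on a set of positive measure. From $V\le L_h^nV$ we get $r(L_h)\ge1$. If $r(L_h)=1$, pairing with $\psi$ gives $\inp\psi V<\inp\psi V$. Hence $r(L_h)>1$.

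Assume next that $V_{1,h}=0$ and $r(L_h)>1$. By Lemma~\ref{lem:holo}, $D_VF(z,h,V_{z,h})\to L_h$ in norm as $z\uparrow1$. By Proposition~\ref{pro:ess}, $r(L_h)$ is an isolated spectral value. So $r(D_VF(z,h,V_{z,h}))>1$ for $z$ close to $1$, contrary to Lemma~\ref{lem:stable}.

The set $\{h:r(L_h)>1\}$ is open, again because this spectral value is isolated. The set $\{h:r(L_h)<1\}$ is open by upper semicontinuity. By the first claim and \eqref{eq:hstar}, $r(L_h)>1$ for $h<h^*$ and $r(L_h)\le1$ for $h>h^*$. Thus $h^*$ belongs to neither set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Proposition~\ref{pro:char} gives $V_{1,h^*}=0$ in $H$. By \eqref{eq:rec}, for a.e.\ $\tau$ we have $u_{1,h^*}(\tau,x)=1$ for every $x\ge0$. This proves the claim for real $a$, and integration over $\phi_o$ proves it for $a=\bullet$.
\end{proof}

\section{Distribution of the size of near-critical clusters}\label{sec:local}

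This section contains the proof of Theorem~\ref{thm:local}. We first find all solutions of \eqref{eq:fix} close to $(1,h^*,0)$. We then continue the generating function to a slit disc, pass from $H$ to a fixed tree, and extract coefficients.

From now on $\chi$ and $\psi$ are the eigenfunctions given by Proposition~\ref{pro:ess} for $L_{h^*}$, normalised by $\inp\psi\chi=1$. Let $\dot F$ be the derivative of $s\mapsto F(e^{-s},h^*,0)$ at $0$, and set
\[
b_1=\inp\psi{\dot F},\qquad b_2=\tfrac12\inp\psi{D^2\Pi(e_{h^*})(G\chi,G\chi)},\qquad b_3=-\inp\psi{\partial_hL_h|_{h=h^*}\chi}.
\]
These three numbers are positive. For $b_1$, note that $\partial_sW_{e^{-s}}\ge0$, so $\dot F\ge1_\Omega w_{h^*}$. In $b_2$ and $b_3$, $\psi$ is paired with
\[
\sqrt{1+c}\sum_{i<j}G\chi(\tau_i)G\chi(\tau_j)\prod_{k\ne i,j}e_{h^*}(\tau_k)
\quad\text{and}\quad
\sqrt{1+c}\,(x+h^*)\sum_i\sigma^{(i)}G\chi(\tau_i)\prod_{j\ne i}e_{h^*}(\tau_j),
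\]
respectively. As $h^*\ge0$, both functions are non-negative. They are positive for $x>0$ when two of the $\tau_i$ are infinite.

\begin{proposition}\label{pro:branch}
There are a holomorphic function $\mu$ near $h^*$, real for real $h$, and a holomorphic $H$-valued function $\mathcal V(\zeta,h)$ on a bidisc around $(0,h^*)$, with the following properties.
\begin{enumerate}
\item $\mathcal V(\zeta,h)$ solves \eqref{eq:fix} for $z=e^{\mu(h)^2-\zeta^2}$, and $\mathcal V(-\mu(h),h)=0$.
\item We have $\mu(h^*)=0$ and
\begin{equation}\label{eq:kappa}
\mu'(h^*)=-\frac{b_3}{2\sqrt{b_1b_2}},\qquad\partial_\zeta\mathcal V(0,h^*)=\sqrt{b_1/b_2}\;\chi.
\end{equation}
\item For $\abs z\le1$ close to $1$, $V_{z,h^*}=\mathcal V(\sqrt{-\log z},h^*)$, with principal branches.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $z=e^{-s}$ and $V=t\chi+V^\perp$ with $V^\perp\in\psi^\perp$. We solve \eqref{eq:fix} for $(s,V^\perp)$ in terms of $(t,h)$. At $(s,h,V)=(0,h^*,0)$, the derivative of $V-F$ with respect to $(s,V^\perp)$ is
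\[
\C\times\psi^\perp\ni(s,f)\mapsto(I-L_{h^*})f-s\dot F\in H.
\]
It is an isomorphism, because $I-L_{h^*}$ is invertible on $\psi^\perp$ and $b_1\ne0$. By the holomorphic implicit function theorem, the solutions near this point are exactly
\[
s=S(t,h),\qquad V=\widetilde{\mathcal V}(t,h),
\]
for holomorphic $S$ and $\widetilde{\mathcal V}$. By uniqueness, these are real for real arguments, and $S(0,h)=0$, $\widetilde{\mathcal V}(0,h)=0$. Since $(I-L_{h^*})\chi=0$, differentiation in $t$ gives $\partial_tS(0,h^*)=0$ and $\partial_t\widetilde{\mathcal V}(0,h^*)=\chi$. Hence $S$ and $\widetilde{\mathcal V}-t\chi$ vanish to second order at $(0,h^*)$. Next,
\[
F(1,h,V)=L_hV-\tfrac12D^2\Pi(e_h)(GV,GV)+O(\norm V^3).
\]
Pairing \eqref{eq:fix} with $\psi$ therefore yields
\begin{equation}\label{eq:S}
b_1S(t,h)=b_2t^2+b_3(h-h^*)t+O\big((\abs t+\abs{h-h^*})^3\big).
\end{equation}

We now complete the square. By \eqref{eq:S}, the equation $\partial_tS=0$ has a holomorphic solution
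\[
t_0(h)=-\frac{b_3}{2b_2}(h-h^*)+O(\abs{h-h^*}^2).
\]
Then $S(t,h)=S(t_0(h),h)+(t-t_0(h))^2Q(t,h)$, where $Q$ is holomorphic and $Q(0,h^*)=b_2/b_1>0$. Define
\[
\zeta(t,h)\coloneqq(t-t_0(h))\sqrt{Q(t,h)},\qquad\mu(h)\coloneqq-\zeta(0,h).
\]
Both are real for real arguments, and $S(0,h)=0$ gives $S=\zeta^2-\mu(h)^2$. The map $(t,h)\mapsto(\zeta,h)$ is biholomorphic near $(0,h^*)$. Let $\mathcal V$ be $\widetilde{\mathcal V}$ in these new coordinates. Then (a) and (b) hold.

By Lemma~\ref{lem:holo} and Proposition~\ref{pro:char}, $V_{e^{-s},h^*}\to0$ as $s\to0$ with $\operatorname{Re}s\ge0$. For small such $s$ it thus equals $\mathcal V(\zeta_s,h^*)$, where $\zeta_s=\zeta(\inp\psi{V_{e^{-s},h^*}},h^*)$ is continuous in $s$ and $\zeta_s^2=s$. For $s>0$ the scalar product is positive, so $\zeta_s>0$. A punctured half-disc is connected, and (c) follows.
\end{proof}

The substitution $z=e^{\mu(h)^2}\xi$ places the branch point at $\xi=1$ for every $h$. We show next that there is no other singularity in a disc of radius larger than one.

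\begin{proposition}\label{pro:slit}
There are $\delta_0>0$ and a holomorphic $H$-valued function $\mathcal X(\xi,h)$ on
\[
\big(\{\abs\xi<e^{2\delta_0}\}\setminus[1,\infty)\big)\times\{\abs{h-h^*}<\delta_0\}
\]
which solves \eqref{eq:fix} for $z=e^{\mu(h)^2}\xi$ and has the following properties.
\begin{enumerate}
\item $\mathcal V$ is defined for $\abs\zeta^2<2\delta_0$, $\abs{h-h^*}<\delta_0$. For $\xi$ in a fixed disc around $1$ containing $e^{2\delta_0}$, $\mathcal X(\xi,h)=\mathcal V(\sqrt{-\log\xi},h)$ wherever $\mathcal X$ is defined.
\item For real $h$ and $\abs\xi<e^{-\mu(h)^2}$, $\mathcal X(\xi,h)=V_{e^{\mu(h)^2}\xi,h}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\abs{\xi_0}\le1$, $\xi_0\ne1$. By Lemma~\ref{lem:stable} and the implicit function theorem, $V=F(e^{\mu(h)^2}\xi,h,V)$ has a locally unique holomorphic solution near $(\xi_0,h^*,V_{\xi_0,h^*})$. We take it on the product of a disc $D_{\xi_0}$ centred at $\xi_0$ and a disc centred at $h^*$. We choose $D_{\xi_0}$ so small that it avoids $[1,\infty)$, and that at $h=h^*$ the solution equals $V_{\xi,h^*}$ for all $\xi\in D_{\xi_0}$ with $\abs\xi\le1$. This is possible by the continuity in Lemma~\ref{lem:holo}. For $\xi_0=1$ we take a small disc $D_1$ and use $\mathcal V(\sqrt{-\log\xi},h)$ on $D_1\setminus[1,\infty)$. By Proposition~\ref{pro:branch}, this too is a solution extending $V_{\xi,h^*}$.

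Suppose that two of these discs meet. Their intersection is convex, avoids $[1,\infty)$, and contains a point $\xi_1$ of the segment between the centres, so $\abs{\xi_1}\le1$. Both solutions equal $V_{\xi_1,h^*}$ at $(\xi_1,h^*)$. They agree near this point by local uniqueness, and hence on their whole common domain. Finitely many discs, among them $D_1$, cover the closed unit disc. For small $\delta_0$, gluing the corresponding solutions gives $\mathcal X$ and (a).

By local uniqueness at $\xi_0=0$ and the joint continuity of $V_{z,h}$, (b) holds for small $\xi$ and real $h$ close to $h^*$. We decrease $\delta_0$ accordingly and apply the identity theorem in $\xi$.
\end{proof}

We now return to a fixed tree. Guided by \eqref{eq:rec}, define
\begin{align*}
\mathcal E^\tau_a(z,h,V)&\coloneqq z\prod_{i=1}^N\Big(1-e^{\beta(\tau_i)a^2/2}\,G(V+W_z)(\tau_i,a-h)\Big),\qquad a\in\C,\\
\mathcal E^\tau_\bullet(z,h,V)&\coloneqq1-\sqrt{\frac{\beta(\tau)}{2\pi}}\int_0^\infty w_h(\tau,x)\big(1-\mathcal E^\tau_{x+h}(z,h,V)\big)\D x.
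\end{align*}
The density of $\phi_o$ at $x+h$ is $\sqrt{\beta/2\pi}\,w_h(x)$. So for admissible $(h,a)$ and $\abs z\le1$,
\begin{equation}\label{eq:eval}
\mathcal E_a^\tau(z,h,V_{z,h})=\sum_{n\ge0}P_a^\tau[\abs{\cl^h}=n]\,z^n.
\end{equation}

\begin{lemma}\label{lem:eval}
Let $\omega\mapsto(z(\omega),h(\omega),V(\omega))$ be a holomorphic family of solutions of \eqref{eq:fix} on an open set $D\subset\C^2$. Then $V$ has a version such that, for a.e.\ $\tau$, the map $\omega\mapsto V(\omega)(\tau)\in L^2(\R_+)$ is holomorphic. Along this family, $\mathcal E_a^\tau$ is holomorphic in $(\omega,a)\in D\times\C$, and $\mathcal E^\tau_\bullet$ is holomorphic in $\omega$.
\end{lemma}

\begin{proof}
On a bidisc with radii $\mathbf r$ and closure in $D$, the Taylor coefficients of $V$ satisfy $\sum_{\mathbf k}\norm{V_{\mathbf k}}_H\mathbf r^{\mathbf k}<\infty$. Hence $\sum_{\mathbf k}\norm{V_{\mathbf k}(\tau)}_2\mathbf r^{\mathbf k}<\infty$ for a.e.\ $\tau$. Countably many such bidiscs cover $D$. Almost surely, the resulting series agree on a countable dense subset of each overlap, and so they define the required version. By the same density argument, a.s.\ \eqref{eq:fix} holds at every infinite $\tau_v$ for all $\omega$. The claim on $\mathcal E_a^\tau$ follows because $x\mapsto\rho(x-\cdot)$ is entire with values in $L^1\cap L^2$.

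The integrand in $\mathcal E^\tau_\bullet$ is the right-hand side of \eqref{eq:fix} at $\tau$. We must show that it is holomorphic with values in $L^1(\R_+)$. All factors $e_h(\tau_i)$ and $(e_h-G(V+W_z))(\tau_i)$ are holomorphic in $L^\infty$, and those with infinite $\tau_i$ also in $L^2$. This settles the case where two of the $\tau_i$ are infinite. If only one $\tau_i$ is infinite, the claim for $\tau$ follows from the claim for $\tau_i$, since $G$ is bounded on $L^1$ and $e_h(\tau_i)$ is holomorphic in $L^1$. We conclude by induction on the generation of the first vertex with two infinite subtrees, which is a.s.\ finite.
\end{proof}

We apply the lemma to countably many families only. The identities in $H$ between these families, and with $V_{z,h}$ for $\abs z<1$, then hold at a.e.\ $\tau$ for all parameters simultaneously, because both sides are continuous with values in $L^2(\R_+)$. The arguments that follow use such almost sure statements only for the subtrees $\tau_v$ with $v\ne o$. When $p_d=1$ they therefore also apply to $\T$, as claimed in Remark~\ref{rem:regular}.

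\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $J\ni h^*$ be an open interval on whose closure $\abs{h-h^*}<\min(\delta_0,1)$, $\mu^2<\delta_0$ and $\mu'<0$. Suppressing $\tau$, $h$ and $a$, put
\[
\mathcal G(\xi)=\mathcal E_a^\tau\big(e^{\mu(h)^2}\xi,h,\mathcal X(\xi,h)\big),\qquad
g(\zeta)=\mathcal E^\tau_a\big(e^{\mu(h)^2-\zeta^2},h,\mathcal V(\zeta,h)\big).
\]
By Lemma~\ref{lem:eval}, these are holomorphic in all their variables. We write the odd part of $g$ as
\begin{equation}\label{eq:odd}
g(-\zeta)-g(\zeta)=2\zeta B(\zeta^2),\qquad B(t)=\sum_{k\ge0}B_k(h,a)t^k,\quad\abs t<2\delta_0.
\end{equation}
The functions $B_k$ are analytic over $J$.

Let $(h,a)$ be admissible. By \eqref{eq:eval} and Proposition~\ref{pro:slit}(b), the $n$-th Taylor coefficient of $\mathcal G$ is $e^{n\mu(h)^2}P_a^\tau[\abs{\cl^h}=n]$. In Cauchy's formula we deform the contour to the circle $\abs\xi=e^{\delta_0}$ together with the two sides of $[1,e^{\delta_0}]$. By Proposition~\ref{pro:slit}(a), $\mathcal G$ is bounded near this segment and has boundary values $\mathcal G(e^t\pm i0)=g(\mp i\sqrt t)$. By compactness, it is bounded on the contour uniformly in $h\in J$ and in bounded $a$. Therefore
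\begin{align*}
e^{n\mu(h)^2}P_a^\tau[\abs{\cl^h}=n]
&=\frac1{2\pi i}\int_0^{\delta_0}\big(g(-i\sqrt t)-g(i\sqrt t)\big)e^{-nt}\D t+O(e^{-\delta_0n})\\
&=\frac1\pi\int_0^{\delta_0}\sqrt t\,B(-t)\,e^{-nt}\D t+O(e^{-\delta_0n}).
\end{align*}
We have $B(-t)=\sum_{k<K}B_k(-t)^k+O(t^K)$ on $[0,\delta_0]$, with the same uniformity. Integrating gives \eqref{eq:local} with
\begin{equation}\label{eq:Ak}
A_k^\tau(h,a)=\frac{(-1)^k\,\Gamma(k+3/2)}\pi\,B_k(h,a).
\end{equation}

It remains to prove that $A_0^\tau$ is positive. Since $B_0=-g'(0)$, $\mathcal V(0,h^*)=0$ and $W_1=0$, \eqref{eq:kappa} gives
\begin{equation}\label{eq:A}
A_0^\tau(h^*,a)=\sqrt{\frac{b_1}{4\pi b_2}}\;\sum_{i=1}^Ne^{\beta(\tau_i)a^2/2}\,G\chi(\tau_i,a-h^*)>0,\qquad a\in\R.
\end{equation}
By continuity we can shrink $J$, deterministically, so that with positive probability $\tau$ is infinite and $A_0^\tau>0$ on $\bar J\times I$, where $I=[h^*+1,h^*+2]$. By \eqref{eq:ubiq}, a.e.\ $\tau$ has a vertex $v\ne o$ for which $\tau_v$ has this property. Let $(h,a)$ be admissible with $h\in J$. Consider the event that $\phi\ge h$ on the path from $o$ to $v$, that $\phi_v\in I$, and that $\phi<h$ at all other children of the strict ancestors of $v$. It has some probability $p>0$ under $P_a^\tau$. By the Markov property,
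\[
P_a^\tau[\abs{\cl^h}=n+\abs v]\ge p\,\inf_{b\in I}P_b^{\tau_v}[\abs{\cl^h}=n].
\]
Applying \eqref{eq:local} to both sides shows that $A_0^\tau(h,a)>0$.
\end{proof}

\section{Behaviour of the percolation probability}\label{sec:eta}

The remaining results follow from the same two ingredients: Lemma~\ref{lem:stable} away from $h^*$, and the function $g$ close to $h^*$.

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
Let $h_0<h^*$, so that $V_{1,h_0}\ne0$. By Lemma~\ref{lem:stable}, \eqref{eq:fix} has a locally unique holomorphic solution $\mathcal Y(z,h)$ on a bidisc around $(1,h_0)$ with $\mathcal Y(1,h_0)=V_{1,h_0}$. Take $z_0<1$ so close to $1$ that $(z_0,h_0,V_{z_0,h_0})$ lies in the open neighbourhood where uniqueness holds. By Lemma~\ref{lem:holo}, $\mathcal Y(z,h)=V_{z,h}$ for $z$ near $z_0$ and real $h$ near $h_0$. For these $h$, the identity theorem extends the equality to all $z$ in the disc with $\abs z<1$. Letting $z\uparrow1$ in \eqref{eq:eval}, we obtain for a.e.\ $\tau$ and all admissible pairs with $h$ near $h_0$,
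\[
\eta^\tau(h,a)=1-\mathcal E_a^\tau(1,h,\mathcal Y(1,h)).
\]
The right-hand side is analytic by Lemma~\ref{lem:eval}. Countably many such neighbourhoods cover $(-\infty,h^*)$.

Now let $h\in J$, $h\le h^*$, so that $\mu=\mu(h)\ge0$. Letting $\xi\uparrow e^{-\mu^2}$ in $\mathcal G(\xi)$ and using Proposition~\ref{pro:slit}, we get $P_a^\tau[\abs{\cl^h}<\infty]=g(\mu)$. On the other hand, $g(-\mu)=\mathcal E_a^\tau(1,h,0)=1$ by Proposition~\ref{pro:branch}(a). Hence, by \eqref{eq:odd},
\begin{equation}\label{eq:etaB}
\eta^\tau(h,a)=g(-\mu)-g(\mu)=2\mu B(\mu^2).
\end{equation}
The right-hand side is analytic over $J$. The local analytic functions we have found agree at admissible pairs, hence on their overlaps, and so they define a single function. Finally, \eqref{eq:etaB} and \eqref{eq:Ak} give \eqref{eq:series} and \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scaling}]
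Put $y=\mu(h)\sqrt n$ and $\varepsilon=\abs{h-h^*}+n^{-1}$. The function $A^\tau$ is positive and continuous, and $\mu(h)^2=O(\varepsilon)$. So \eqref{eq:local} gives, uniformly in $k>n$,
\[
P_a^\tau[\abs{\cl^h}=k]=A^\tau(a)\big(1+O(\varepsilon)\big)\int_{k-1}^kt^{-3/2}e^{-t\mu(h)^2}\D t.
\]
By \eqref{eq:etaB} and Theorem~\ref{thm:crit}, $\eta^\tau(h,a)=4\sqrt\pi A^\tau(a)\mu(h)_+(1+O(\varepsilon))$ for $h\in J$. Summing these contributions,
\[
P_a^\tau[\abs{\cl^h}>n]=\frac{2A^\tau(a)}{\sqrt n}\Big(2\sqrt\pi\,y_++\frac12\int_1^\infty t^{-3/2}e^{-ty^2}\D t\Big)\big(1+O(\varepsilon)\big).
\]
Integration by parts turns the second term in the bracket into $e^{-y^2}-2\abs y\int_{\abs y}^\infty e^{-t^2}\D t$. The bracket thus equals $\Psi(y)$, which proves \eqref{eq:scaling}.

For \eqref{eq:moments}, multiply \eqref{eq:local} with $K=1$ by $n^k$ and sum over $n$. As $\mu\to0$, we have $\sum_nn^{k-3/2}e^{-n\mu^2}\sim\Gamma(k-\frac12)\abs\mu^{1-2k}$, while $\sum_nn^{k-5/2}e^{-n\mu^2}$ is of smaller order.
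\end{proof}

\begin{remark}\label{rem:L2}
In \cite[Theorem 2.6]{CL23}, the ratio $\eta(h,\cdot)/(h^*-h)$ is shown to converge in $L^{2-\varepsilon}(\nu)$, where $\nu$ is the law of $\phi_o$ on $\T$, here $\mathcal N(0,d/(d^2-1))$. Our proof gives convergence in $L^2(\nu)$. Indeed, Proposition~\ref{pro:slit} yields $\norm{V_{1,h}}_H=\norm{\mathcal V(\mu(h),h)}_H=O(h^*-h)$. By \eqref{eq:rec}, on both $\T$ and $\T^+$ the ratio is then at most $Ce^{(d-1)a^2/(2d)}$. This function lies in $L^2(\nu)$, so \eqref{eq:linear} and dominated convergence apply.
\end{remark}

\end{document}
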